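\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ob}[1]{\overline{#1}}
\newcommand{\calC}{\mathcal{C}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Short proofs of a characterization of the solvable radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjugacy class of a finite group lies in the solvable radical as soon
as any $k$ of its members generate a solvable group, where $k$ is an
absolute constant. We give a short proof of this theorem of Flavell, Guest
and Guralnick that uses only textbook group theory. It yields $k=6$,
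improving their classification free values $10$ and $7$. We also simplify
their proof of the optimal value $k=4$. That part still rests on a theorem
of Guest, and hence on the Classification of Finite Simple Groups.
\end{abstract}

\maketitle

\section{Introduction}

This note gives simpler proofs of the following result of Flavell, Guest
and Guralnick \cite{FGG}. All groups are finite.

\begin{thm}\label{thmA}
There is an absolute constant $k$ such that, for every conjugacy class
$\calC$ of a group $G$, the subgroup $\gen{\calC}$ is solvable provided
that $\gen{c_1,\ldots,c_k}$ is solvable for all
$c_1,\ldots,c_k\in\calC$. One may take $k=4$.
\end{thm}

The transpositions of $S_5$ show that $k=3$ will not do. The value $4$ was
obtained in \cite{FGG} and, independently, by Gordeev, Grunewald,
Kunyavski\u{\i} and Plotkin \cite{GGKP}, in both cases from the
Classification of Finite Simple Groups. Without the Classification,
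\cite{FGG} obtains $k=10$ and then $k=7$, the smallest such value that we
know of. Finer results for elements of odd prime order are due to Flavell
\cite{F} and to Al-Roqi and Flavell \cite{AF}.

Section~\ref{free} proves the theorem with $k=6$ and without the
Classification. It can be read on its own. From \cite{FGG} we take the
choice of a subgroup $A$ of largest Fitting height generated by five
conjugates, the two ideas behind Lemmas~\ref{fix} and~\ref{gen}, and the
passage to a subgroup $D\le A$ generated by two conjugates. All of these
are proved in full. What is new is to work with the irreducible sections
of the whole group $G$. This removes the induction on solvable overgroups
of $A$, which is the longest argument in \cite{FGG}, along with the lemmas
that support it. It also lowers the constant, since one further conjugate
is enough to capture any nontrivial irreducible section for $D$. The
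deepest result used is the following; see \cite{AL} for a short proof.

\begin{theorem}[Baer--Suzuki]
If $x\in G$ and $\gen{x,x^g}$ is nilpotent for all $g\in G$, then $x$ lies
in the Fitting subgroup $F(G)$.
\end{theorem}

Section~\ref{sharp} proves that $k=4$. We have not been able to free this
value from the Classification. Like \cite{FGG}, we quote Guest's theorem on
elements of odd prime order, a substantial result which leaves the
involutions to be dealt with. In \cite{FGG} they are handled in eight
cases, with induction and further generation theorems. Here one argument
covers all the groups of characteristic $3$, and a few lines of linear
algebra cover the rest.

\section{The value $k=4$, using the Classification}\label{sharp}

Call $x\in G$ \emph{exceptional} if it has odd prime order and
$\gen{x,x^g}$ is solvable for every $g\in G$.

\begin{theorem}[Guest \cite{Guest}]\label{guest}
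Let $x$ be an exceptional element of an almost simple group with socle
$G_0$. Then $x$ has order $3$, some four conjugates of $x$ generate a
nonsolvable group, and one of the following holds.
\begin{enumerate}
\item[(a)] $G_0$ is $\PSL_n(3)$ or $\PSU_n(3)$ with $n\ge3$,
$\PSp_{2n}(3)$ with $n\ge2$, $\mathrm{P}\Omega^{\epsilon}_n(3)$ with
$n\ge7$, $G_2(3)$, ${}^3D_4(3)$, $F_4(3)$, ${}^2E_6(3)$ or $E_l(3)$, and
$x$ is a long root element, or a short root element of $G_2(3)$.
\item[(b)] $G_0=\PSU_n(2)$ with $n\ge5$, and $x$ is induced by a
pseudoreflection.
\end{enumerate}
\end{theorem}

We have placed $\PSU_4(2)\cong\PSp_4(3)$ under (a). The isomorphism matches
pseudoreflections with transvections, these being in each group the
nontrivial central elements of the Sylow $3$-subgroups.

We need three standard facts about the groups in (a); see
\cite[\S4]{CKS} and \cite[Chapters 2 and 3]{GLS}. They can be read off from
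the Chevalley relations, because the Bruhat decomposition brings any two of
the root subgroups in question into standard position. Let $X$ be a long
root subgroup, so that $|X|=3$, and let $Q=O_3(N_{G_0}(X))$. A long root
subgroup $Y$ is \emph{opposite} to $X$ if $\gen{X,Y}\cong\SL_2(3)$.
\begin{enumerate}
\item[(R1)] $Q$ has exponent $3$ and $Q'=X\le Z(Q)$. In $G_2(3)$, the short
root elements that lie in $Q$ lie in $Z(Q)$.
\item[(R2)] $Q$ permutes regularly the subgroups $Y$ opposite to $X$. For
each of them, the involution of $\gen{X,Y}$ inverts $Q/X$.
\item[(R3)] If two long root elements neither commute nor generate
$\SL_2(3)$, then they are elementary matrices $1\pm E_{12}$ and
$1\pm E_{23}$ in a subgroup $\SL_3(3)$.
\end{enumerate}
The action of an involution on $Q$ is also used in several of the cases
in \cite{FGG}.

\begin{lemma}\label{inv}
Every involution $a$ of an almost simple group $G$ inverts an element of
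odd prime order that is not exceptional.
\end{lemma}

\begin{proof}
Suppose not. By the Baer--Suzuki Theorem some dihedral group
$\gen{a,a^g}$ is not nilpotent, so $a$ inverts an element $x$ of odd prime
order. Then $x$ is exceptional and Theorem~\ref{guest} applies.

\medskip\noindent\emph{Case} (a).
Applying a graph automorphism of $G_2(3)$ if necessary, we may assume that
$X=\gen{x}$ is a long root subgroup. By (R2) the number of subgroups
opposite to $X$ is odd, so $a$ normalizes one of them, say $Y=\gen{v}$.
Both $X$ and $Y$ map isomorphically onto the abelianization of
$\gen{X,Y}\cong\SL_2(3)$. Hence $a$ inverts $v$. Let $z$ be the central
involution of $\gen{X,Y}$.

Since $a$ inverts $Q'$, it does not centralize $Q/Z(Q)$. So it inverts some
$w\in Q\setminus Z(Q)$, and with it every element of $wX$. Put $u=[w,z]$.
By (R1) and (R2), $u\in w^{-2}X=wX$. Thus $u$ has order $3$, lies outside
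$Z(Q)$, and is inverted by both $a$ and $z$. By assumption $u$ is
exceptional, so Theorem~\ref{guest} and (R1) show that it is a long root
element.

By (R2), $u$ does not commute with $v$. Also $\gen{u,v}\not\cong\SL_2(3)$,
for otherwise $z$, which inverts $u$ and centralizes $v$, would both invert
and centralize the abelianization. Now (R3) shows that $uvu$ is a regular
unipotent element of a subgroup $\SL_3(3)$. It has order $3$, and it is not
exceptional, by Theorem~\ref{guest} applied to $\SL_3(3)$. But $a$ inverts
$uvu$, a contradiction.

\medskip\noindent\emph{Case} (b).
Let $a$ be induced by a semilinear isometry $\sigma$ of $\mathbb{F}_4^n$,
and $x$ by $t=\diag(\omega,1,\ldots,1)$, where $\omega$ has order $3$. Then
$t^{\sigma}$ is a scalar multiple of $t^{-1}$ that fixes a hyperplane
pointwise, so $t^{\sigma}=t^{-1}$. Therefore $\sigma$ is not linear, and it
preserves the $\omega$-eigenspace of $t$. It follows that $\sigma$ fixes a
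nonzero vector $e$ of this nonsingular line, and so the scalar $\sigma^2$
is $1$.

The fixed vectors of $\sigma$ form an $\mathbb{F}_2$-space of dimension
$n$, on which the hermitian form restricts to a nondegenerate symmetric
form. This form is not alternating, as $(e,e)=1$, so it has an orthonormal
basis. In that basis $\sigma$ inverts
$\diag(\omega,\omega^{-1},1,\ldots,1)$. This matrix has no eigenspace of
codimension $1$, so its image in $G_0$ has order $3$ and is not
exceptional. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA} with $k=4$]
We begin with the usual reduction, as in \cite{FGG,Guest}. Let $G$ be a
counterexample of least order and let $a\in\calC$. The solvable radical of
$G$ is trivial, so we may replace $a$ by a power and assume that it has
prime order. Choose a minimal normal subgroup $M$ of $G$ inside
$\gen{\calC}$. As $M$ is nonabelian, $[M,a]\ne1$. So $[M,a]$ is a
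nonsolvable subgroup of $\gen{a^M}$, and minimality gives $G=M\gen{a}$.

A simple factor $L$ of $M$ is generated by two elements $u,v$ \cite{AG}. If
$L^a\ne L$, then $\gen{a,a^u,a^v}\cap M$ contains $u^{-1}u^a$ and
$v^{-1}v^a$, so it projects onto $L$, which is impossible. Hence $M=L$. The
normal subgroup $C_G(M)$ embeds in the cyclic group $G/M$ and is therefore
trivial. Thus $G$ is almost simple.

By Theorem~\ref{guest}, $a$ is an involution. By Lemma~\ref{inv} it inverts
an element $y$ of odd order such that $\gen{y,y^g}$ is not solvable for
some $g\in G$. Then $ay\in\calC$, and the four elements $a$, $ay$, $a^g$,
$(ay)^g$ of $\calC$ generate a nonsolvable group, a contradiction.
\end{proof}

\section{A proof without the Classification}\label{free}

Nothing from Section~\ref{sharp} is used here. The first lemma is the fixed
space bound of \cite{FGG}, and the second is a counting form of their
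argument with complements.

\begin{lemma}\label{fix}
Let $A=\gen{a^A}\ne1$ be a solvable group acting faithfully and irreducibly
on a finite vector space $V$. Then $\codim C_V(a)\ge\frac14\dim V$.
\end{lemma}

\begin{proof}
View $V$ over the field $\mathrm{End}_A(V)$ and extend scalars to its
algebraic closure. This preserves irreducibility and the ratio in question,
and $Z(A)$ now consists of scalars. If $A$ is abelian then $C_V(a)=0$.
Otherwise let $L$ be the last noncentral term of the derived series of $A$.
The conjugates of $a$ generate $A$, so $x=[g,a]\ne1$ for some $g\in L$. As
$x\in\gen{a,a^g}$, we have $\codim C_V(x)\le2\codim C_V(a)$.

If $x$ is a scalar then $C_V(x)=0$ and we are done. If $x\notin Z(L)$ then,
since $L'\le Z(A)$, the element $x$ is conjugate to $\lambda x$ for a
scalar $\lambda\ne1$. So $x$ has a second eigenspace of the same dimension
as $C_V(x)$, and again we are done.

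In the remaining case $Z(L)$ is a noncentral abelian normal subgroup of
$A$. Then $V$ is the direct sum of the weight spaces of $Z(L)$, there are
at least two of them, and $A$ permutes them transitively. On a system of
maximal blocks $A$ induces a solvable primitive group, hence an affine
group, in which $a$ is nontrivial. So $a$ moves at least half of the
blocks, and hence at least half of the weight spaces. In the sum of the
weight spaces that it moves, the fixed vectors of $a$ account for at most
half of the dimension. The bound follows.
\end{proof}

\begin{lemma}\label{gen}
With $A$, $a$ and $V$ as in Lemma~\ref{fix}, suppose that $A$ is generated
by five conjugates $a_1,\ldots,a_5$ of $a$. Then $V\rtimes A$ is also
generated by five conjugates of $a$.
\end{lemma}

\begin{proof}
We regard $V$ as a space over its prime field, and irreducibility is meant
in this sense. Let $R$ be a minimal normal subgroup of $A$. It is a
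$q$-group with $C_V(R)=0$, so $q$ does not divide $|V|$. Each complement to
$V$ meets $VR$ in a Sylow $q$-subgroup of $VR$, and is the normalizer of
that subgroup. So there are at most $|V|$ complements.

By Lemma~\ref{fix} there are at least $|V|^{5/4}$ distinct tuples
$(a_1^{v_1},\ldots,a_5^{v_5})$ with $v_i\in V$. Each generates either
$V\rtimes A$ or a complement. A complement meets each coset $Va_i$ once, so
it contains at most one of the tuples. Hence some tuple generates
$V\rtimes A$.
\end{proof}

For $B\le H$, a \emph{$B$-factor of $H$} is an elementary abelian section
$X/Y$ of $H$ such that $B$ normalizes $X$ and $Y$ and acts irreducibly on
$X/Y$.

\begin{lemma}\label{fit}
Let $N\unlhd B\le H$, with $N$ nilpotent and $H$ solvable. Then $N\le F(H)$
if and only if $N$ centralizes every $B$-factor of $H$.
\end{lemma}

\begin{proof}
If $N\le F(H)$ then $[H,N,\ldots,N]=1$. For a $B$-factor $V$, the
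$B$-invariant subgroup $[V,N]$ is therefore proper, and so trivial.
Conversely, refine a chief series of $H$ to a series
$H=H_0\rhd\cdots\rhd H_n=1$ whose factors are $B$-factors. If $N$
centralizes them then $H_{i+1}N\unlhd H_iN$ for all $i$. Thus $N$ is a
nilpotent subnormal subgroup, and $N\le F(H)$.
\end{proof}

We write $f(A)$ for the Fitting height of a solvable group $A$. If
$A\ne1$, there is a smallest normal subgroup $N$ with $f(A/N)<f(A)$, namely
the last nontrivial term of the lower Fitting series. It is nilpotent.

\begin{theorem}
Theorem~\ref{thmA} holds with $k=6$.
\end{theorem}

\begin{proof}
Suppose that any six members of $\calC$ generate a solvable group, but that
$\gen{\calC}$ is not solvable. After factoring out the solvable radical we
have $F(G)=1$ and $\calC\ne\{1\}$. Among the subgroups $A$ generated by five
members of $\calC$ that are conjugate in $A$, repetitions allowed, choose
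one with $f(A)$ as large as possible. Let $a$ be one of the five
generators, and let $N$ be the smallest normal subgroup of $A$ with
$f(A/N)<f(A)$.

\medskip\noindent
\emph{Step 1. $N$ centralizes every $A$-factor of $G$.}

Suppose that $N$ acts nontrivially on the $A$-factor $V=X/Y$. Then
$\ob{A}=A/C_A(V)$ has Fitting height $f(A)$. The group $E=V\rtimes\ob{A}$
has Fitting subgroup $V$, so $f(E)=f(A)+1$.

Since $N$ centralizes the chief factors of $A$, the subgroup $A\cap X$ does
not cover $V$. By irreducibility $A\cap X\le Y$, so the natural maps
$X\to V$ and $A\to\ob{A}$ combine to give an epimorphism $XA\to E$. By
Lemma~\ref{gen}, $E$ is generated by five conjugates of $\ob{a}$, and we
may take one of them to be $\ob{a}$ itself.

Let $B\le XA$ be minimal subject to containing $a$ and mapping onto $E$.
The other four generators of $E$ lift to $B$-conjugates of $a$, and by
minimality these lifts together with $a$ generate $B$. But
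$f(B)\ge f(E)>f(A)$, contrary to the choice of $A$.

\medskip\noindent
\emph{Step 2. There is $b\in a^A$ such that $N\cap\gen{a,b}\ne1$.}

If $[a,u]\ne1$ for some $u\in N$, take $b=a^u$. Otherwise $N\le Z(A)$,
because $A=\gen{a^A}$. A central extension of a nontrivial solvable group
has the same Fitting height as that group, so $A=N$ and we can take $b=a$.

\medskip
Put $D=\gen{a,b}$ and $M=N\cap D$. Then $M$ is a nontrivial nilpotent
normal subgroup of $D$.

\medskip\noindent
\emph{Step 3. $M$ centralizes every $D$-factor of $G$.}

Let $V=X/Y$ be a $D$-factor. We may assume that $D$ acts nontrivially on
it, so that $[d,x]\notin Y$ for some $d\in\{a,b\}$ and $x\in X$. The group
\[
  K=\gen{A,d^{\,x}}
\]
is generated by six members of $\calC$, so it is solvable. Step 1 and
Lemma~\ref{fit} give $M\le N\le F(K)$. Now $K\cap X$ is $D$-invariant and
contains $[d,x]$, so it covers $V$. Thus $V$ is $D$-isomorphic to the
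$D$-factor $(K\cap X)/(K\cap Y)$ of $K$, and $M$ centralizes it by
Lemma~\ref{fit}.

\medskip
Finally, let $g\in G$. The group $H=\gen{D,D^g}$ is generated by four
members of $\calC$, so it is solvable. Step 3 and Lemma~\ref{fit} give
$M\le F(H)$, and in the same way $M^g\le F(H)$. Hence $\gen{M,M^g}$ is
nilpotent for every $g\in G$. By the Baer--Suzuki Theorem $M\le F(G)=1$, a
contradiction.
\end{proof}

\end{document}
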